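\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\jj}{\mathrm{j}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Asymptotics of the Poincar\'e constant\\ on manifolds with ends}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the asymptotic behavior, with the exact constant, of the Poincar\'e constant and of the higher Neumann eigenvalues of large central balls on a manifold with finitely many ends. If the ends satisfy the Li--Yau estimate, the reciprocal eigenvalues are those of an electrical network with one node per end, up to a remainder of optimal form. For arbitrary ends, the Neumann Green operator of a large domain splits asymptotically into the Green operators of the ends and a $k\times k$ interaction matrix if and only if no end carries a non-constant harmonic function of finite energy.
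\end{abstract}

\tableofcontents

\section{Introduction}

Let $U$ be a precompact domain in a weighted manifold $(M,\mu)$, with Neumann eigenvalues $0=\lambda_0(U)<\lambda_1(U)\le\lambda_2(U)\le\cdots$. Put $\Lambda_j(U)=1/\lambda_j(U)$. Then $\Lambda(U)=\Lambda_1(U)$ is the \emph{Poincar\'e constant} of $U$, the best constant in
\[
\int_U|f-f_U|^2d\mu\le\Lambda(U)\int_U|\nabla f|^2d\mu ,
\]
where $f_U$ is the mean of $f$ over $U$.

Suppose that $M=M_1\#\cdots\#M_k$, where each $M_i$ satisfies the Li--Yau heat kernel estimate and has volume function $V_i$. Grigor'yan, Ishiwata and Saloff-Coste \cite[Theorems 2.9 and 2.12]{GIS} (see also the survey \cite{GISsurvey}) proved for large central balls that
\begin{equation}\label{old}
\Lambda(B(o,r))\simeq V_n(r)h_n(r),\qquad h_i(r)\simeq1+\int_1^r\frac{s\,ds}{V_i(s)},
\end{equation}
where $n$ is the index of the second largest end. When parabolic ends are present, they assume that these have relatively connected annuli (RCA) and that the volume functions are critically ordered (COE). Their lower bound also requires $rV_i'\lesssim V_i$.

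The purpose of this paper is to replace (\ref{old}) by an asymptotic formula, for every Neumann eigenvalue and without these three hypotheses. For instance, on any connected sum of \emph{two} manifolds satisfying the Li--Yau estimate, we obtain
\begin{equation}\label{two}
\Lambda(B(o,r))=\frac{V_1(r)V_2(r)}{V_1(r)+V_2(r)}\,R(r)+O(r^2).
\end{equation}
Here $V_i(r)$ is the measure of the part of the ball lying in the $i$-th end, and $R(r)$ is the effective resistance between the two parts of the boundary of the ball. On a connected sum of $k$ copies of $\R^2$ we obtain, however the planes are glued,
\begin{equation}\label{planes}
\Lambda_j(B(o,r))=\tfrac12r^2\log r+O(r^2),\qquad j=1,\dots,k-1 .
\end{equation}

The guiding example of \cite{GIS} is a connected sum of $N$-dimensional model manifolds. Assume that the sphere of radius $r$ in $M_i$ has area
\begin{equation}\label{S}
S_i(r)\sim c_ir^{\alpha_i-1}(\log r)^{\beta_i},\qquad c_i,\alpha_i>0,
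\end{equation}
where $(N,0)\succ(\alpha_1,\beta_1)\succeq\cdots\succeq(\alpha_k,\beta_k)$ lexicographically. We show that
\begin{equation}\label{table}
\Lambda(B(o,r))\sim
\begin{cases}
A\,V_2(r)&\text{if }(\alpha_2,\beta_2)\succ(2,1),\\[2pt]
\frac12\,r^2\log r\,\log\log r&\text{if }(\alpha_2,\beta_2)=(2,1),\\[2pt]
\frac1{2(1-\beta_2)}\,r^2\log r&\text{if }\alpha_2=2,\ \beta_2<1,\\[2pt]
r^2/\jj_{-\alpha_2/2}^2&\text{if }\alpha_2<2 .
\end{cases}
\end{equation}
Here $\jj_p$ is the first positive zero of the Bessel function $J_p$, and $A$ is the resistance constant (\ref{A}). In the last three cases even the leading coefficient depends only on the exponents of the second largest end.

There are three general results. Theorem \ref{network} extends (\ref{two}) to any number of ends. Theorem \ref{volume} expresses the orders of $\Lambda_1,\dots,\Lambda_{k-1}$ through the volume functions. It contains (\ref{old}) and does not even require volume doubling. Theorem \ref{green} deals with arbitrary ends and arbitrary large domains. It reduces the asymptotics of all small eigenvalues to the separate ends, also in the range $\Lambda_j\simeq r^2$ where (\ref{two}) gives no leading term, and its hypothesis is necessary for the underlying operator estimate.

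Asymptotics of the type ``capacity divided by mass'' for small eigenvalues are familiar for domains with thin channels \cite{JM} and for metastable diffusions \cite{BGK}. Corrections built from harmonic functions appear in the low energy resolvent of manifolds with Euclidean ends \cite{CCH}. A capacity criterion for the Poincar\'e inequality on two doubling spaces joined at a point is given in \cite{BBC}. Our proofs use no heat kernel estimates on $M$ itself. They rely on four known devices: the Royden decomposition \cite{SN}, the splitting of a variance into local variances and differences of means (see \cite{MS}), Maz'ya's truncation argument \cite{Mazya}, and Widman's hole filling \cite{Widman}.

\smallskip
\noindent{\sc Notation.} We write $f\lesssim g$ if $f\le Cg$, and $f\simeq g$ if also $g\lesssim f$. The relation $f\sim g$ means $f/g\to1$ as $r\to\infty$. The positive constants $c,C$ may depend on $M$ and may change from line to line. We set
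\[
\E_U(f,g)=\int_U\langle\nabla f,\nabla g\rangle d\mu,\qquad \E_U(f)=\E_U(f,f),\qquad \Var_U(f)=\int_U|f-f_U|^2d\mu,
\]
and drop the subscript when $U$ is the whole manifold. The norm $\|\cdot\|$ is that of $L^2$. The space $W^1(U)=W^{1,2}(U)$ is the form domain of the Neumann Laplacian, and $W_0^1(U)$ is the closure of $C_c^\infty(U)$ in it.

\section{Main results}

\subsection{Heat kernels}

All weighted manifolds are connected, geodesically complete and non-compact, and $\Delta$ is the weighted Laplacian. Write $V(x,r)=\mu(B(x,r))$. We keep the terminology of \cite{GIS}.

\begin{definition}
A weighted manifold is \emph{nice} if there are $C,\kappa\ge1$ such that, for all $x$, $r$ and $f$,
\[
\text{(VD)}\quad V(x,2r)\le CV(x,r),\qquad\quad
\text{(PI)}\quad \Var_{B(x,r)}(f)\le Cr^2\E_{B(x,\kappa r)}(f).
\]
\end{definition}

By \cite{G91,SC92}, this is equivalent to the two-sided Li--Yau estimate. We need only its upper half,
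\begin{equation}\label{LY}
p(t,x,y)\le\frac{C}{V(x,\sqrt t)}\exp\Big(-c\frac{d^2(x,y)}t\Big),
\end{equation}
and the reverse doubling property, which follows from (VD) (see \cite[Lemma 5.2.8]{SC}): $V(x,R)\gtrsim(R/r)^{c}\,V(x,r)$ for $R\ge r$.

\subsection{Manifold with ends}

We write $M=M_1\#\cdots\#M_k$ if there are compact smooth domains $K\subset M$ and $K_i\subset M_i$ such that $M\setminus K$ has $k$ components $E_1,\dots,E_k$, and $\overline{E_i}$ is isometric, as a weighted manifold, to the closure of $M_i\setminus K_i$. We regard $E_i$ as a subset of both $M$ and $M_i$. Unless stated otherwise, $k\ge2$.

Fix $o\in K$, and put $|x|=d(o,x)$ and $B_r=B(o,r)$. Fix a large $r_0$ with $K\subset B_{r_0/2}$. For $r\ge r_0$ define
\begin{gather*}
E_i(r)=E_i\cap B_r,\qquad \Omega_i(r)=K_i\cup E_i(r)\subset M_i,\\
V_i(r)=\mu(E_i(r)),\qquad h_i(r)=1+\int_{r_0}^r\frac{s\,ds}{V_i(s)} .
\end{gather*}
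For nice ends, $V_i$ and $h_i$ are comparable to the functions in (\ref{old}). Let $m=m(r)$ and $n=n(r)$ be the indices of the largest and the second largest of the numbers $V_i(r)$.

\begin{definition}
The end $M_i$ satisfies the \emph{central Poincar\'e inequality} (CPI) if $\Lambda(\Omega_i(r))\lesssim r^2$ for $r\gg1$. It has the \emph{Liouville property} (L) if every harmonic function of finite energy on $M_i$ is constant.
\end{definition}

Under (CPI) we take $r_0$ so large that the inequality holds for all $r\ge r_0$. By Lemma \ref{implications},
\[
\text{nice}\ \Longrightarrow\ \text{(CPI)}\ \Longrightarrow\ \text{(L)}.
\]
Condition (L) is much weaker than the other two. It holds on every parabolic manifold \cite{G99}, and on hyperbolic space of dimension at least three \cite{Dodziuk}.

Next we introduce resistances. Choose smooth functions $0\le\chi_i\le1$, supported in $E_i$ and equal to $1$ on $E_i\setminus B_{r_0/2}$. Let
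\[
\D_r=W_0^1(B_r)+\operatorname{span}\{\chi_1,\dots,\chi_k\}.
\]
A function $f\in\D_r$ takes a constant value $f^{(i)}$ on $E_i\setminus B_r$. Put $H=\{a\in\R^k:\sum_ia_i=0\}$ and, for $a\in H$,
\begin{equation}\label{Q}
Q_r(a)=\sup_{f\in\D_r}\frac{\big(\sum_ia_if^{(i)}\big)^2}{\E(f)},\qquad
R_i(r)=\sup_{f\in\D_r,\ f=0\text{ off }E_i}\frac{(f^{(i)})^2}{\E(f)} .
\end{equation}
Such suprema are always taken over functions of non-zero energy. The quadratic form $Q_r(a)$ is the energy dissipated in $B_r$ when the current $a_i$ is fed into the $i$-th part of its boundary, and $1/R_i(r)$ is the capacity of $K_i$ in $\Omega_i(r)$. Both $Q_r$ and $R_i(r)$ increase with $r$. Their limits are denoted by $Q_\infty$ and $R_i(\infty)$. The end $M_i$ is parabolic exactly when $R_i(\infty)=\infty$ (see \cite{G99}).

\subsection{Poincar\'e constant}

Let $\nu_1(r)\ge\cdots\ge\nu_{k-1}(r)$ be the eigenvalues of the form $Q_r$ on $H$ with respect to the Euclidean norm
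\[
\|a\|_r^2=\sum_{i=1}^k\frac{a_i^2}{V_i(r)} .
\]
They are the reciprocal eigenvalues of a network with $k$ nodes of masses $V_i(r)$.

\begin{theorem}[Asymptotic formula]\label{network}
Let $M$ have nice ends. There is $\gamma>0$ such that, for $r\gg1$ and $1\le j\le k-1$,
\begin{align}
|\Lambda_j(B_r)-\nu_j(r)|&\lesssim r^2+r^{-\gamma}\nu_j(r),\label{net1}\\
|\Lambda_j(B_r)-\nu_j(r)|&\lesssim r^2\,\frac{V_n(r)}{\min_iV_i(r)}.\label{net2}
\end{align}
Moreover, for all $a\in H$,
\begin{equation}\label{star}
0\le Q_r(a)-\sum_iR_i(r)a_i^2\lesssim|a|^2 .
\end{equation}
\end{theorem}

For $k=2$, (\ref{net2}) is the formula (\ref{two}) with $R(r)=Q_r(1,-1)$. In (\ref{net1}), the term $r^2$ cannot be replaced by $o(r^2)$, and for $k=3$ the exponent $\gamma$ cannot be chosen independently of $M$. See Examples \ref{cylinder} and \ref{dipole}.

The order of magnitude can be read off from the volumes, under a weaker hypothesis.

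\begin{theorem}[Order of the eigenvalues]\label{volume}
Let each end satisfy {\rm(CPI)}. Then, for $r\gg1$, we have $\Lambda_k(B_r)\lesssim r^2$ and, for $1\le j\le k-1$,
\begin{equation}\label{product}
\prod_{l=1}^j\big(\Lambda_l(B_r)+r^2\big)\simeq
\max_{\substack{J\subset\{1,\dots,k\}\\|J|=j}}\ \frac{\max_{i\notin J}V_i(r)}{V_m(r)}\prod_{i\in J}V_i(r)h_i(r).
\end{equation}
If $h_m(r)\lesssim\min_ih_i(r)$, then $\Lambda_j(B_r)+r^2$ is comparable to the $j$-th largest of the numbers $V_i(r)h_i(r)$, $i\ne m$. If the ends are nice, then $\Lambda_j(B_r)\gtrsim r^2$ for each fixed $j\ge1$, so the summands $r^2$ may be omitted.
\end{theorem}

\begin{remark}
If all ends are nice and non-parabolic, then $h_i\simeq1$. Hence $\Lambda_j(B_r)$ is comparable to the $(j+1)$-th largest volume, and the case $j=1$ gives \cite[Theorem 2.9]{GIS}. Under (COE) one has $h_m\simeq\min_ih_i$ and $\max_{i\ne m}V_ih_i\simeq V_nh_n$ by \cite[Lemma 5.2 and Section 5.3]{GIS}. So Theorem \ref{volume} also contains \cite[Theorem 2.12]{GIS}.
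\end{remark}

\subsection{Green operator on manifolds with arbitrary ends}

In this subsection $k\ge1$. Call a precompact connected open set $U\supset K$ \emph{admissible} if its Neumann spectrum is discrete. Every geodesic ball containing $K$, central or not, is admissible (Lemma \ref{implications}). Let $L_0^2(U)$ be the space of functions of mean zero. For $\varphi\in L^2_0(U)$ set
\[
\G_U(\varphi)=\sup_{f\in W^1(U)}\frac{(\int_U\varphi f\,d\mu)^2}{\E_U(f)},\qquad
\G_{U,i}(\varphi)=\sup_{\substack{f\in W^1(U)\\ f=0\text{ off }E_i}}\frac{(\int_U\varphi f\,d\mu)^2}{\E_U(f)} .
\]
Thus $\G_U$ is the form of the Neumann Green operator, and its eigenvalues are the $\Lambda_j(U)$. The form $\G_{U,i}$ involves only one end. It belongs to the Green operator of $U\cap E_i$ with the Dirichlet condition on $\partial E_i$ and the Neumann condition on the rest of the boundary.

Given a non-negative quadratic form $q$ on $\R^k$, define
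\[
\T_U(\varphi)=\sum_{i=1}^k\G_{U,i}(\varphi)+q(a(\varphi)),\qquad a_i(\varphi)=\int_{U\cap E_i}\varphi\,d\mu,
\]
and let $\tau_1(U)\ge\tau_2(U)\ge\cdots$ be the eigenvalues of $\T_U$ on $L_0^2(U)$. Let $H_0$ be the space of those $a\in H$ with $a_i=0$ for all parabolic ends.

\begin{theorem}[Arbitrary ends]\label{green}
For $M=M_1\#\cdots\#M_k$ the following conditions are equivalent.
\begin{enumerate}
\item[(i)] Every end satisfies {\rm(L)}.
\item[(ii)] There is a non-negative quadratic form $q$ on $\R^k$ with the following property. For each $\varepsilon\in(0,1)$ there is $C_\varepsilon$ such that, for all admissible $U\supset B(o,C_\varepsilon)$ and all $\varphi\in L^2_0(U)$,
\begin{equation}\label{forms}
|\G_U(\varphi)-\T_U(\varphi)|\le\varepsilon\,\T_U(\varphi)+C_\varepsilon\|\varphi\|^2 .
\end{equation}
\end{enumerate}
In this case one may take for $q$ any non-negative extension to $\R^k$ of the form
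\begin{equation}\label{q}
q(a)=Q_\infty(a)-\sum_{i:\,R_i(\infty)<\infty}R_i(\infty)a_i^2,\qquad a\in H_0 .
\end{equation}
In particular, one may take $q=0$ if at most one end is non-parabolic.
\end{theorem}

By the min-max principle, (\ref{forms}) gives
\begin{equation}\label{alleig}
|\Lambda_j(U)-\tau_j(U)|\le\varepsilon\tau_j(U)+C_\varepsilon\qquad\text{for all }j\ge1 .
\end{equation}
So $\Lambda_j(U)/\tau_j(U)\to1$ whenever $U$ exhausts $M$ and $\Lambda_j(U)\to\infty$, even if $j$ varies with $U$. For nice ends, $\Lambda_j(B_r)\sim\tau_j(B_r)$ for every fixed $j$. When $q=0$, the $\tau_j(U)$ belong to the space obtained from $U$ by shrinking $K$ to a point. For example, interchanging two suprema gives
\begin{equation}\label{tau}
\tau_1(U)=\sup\Big\{\frac{\Var_U(f)}{\E_U(f)}:\ f\in W^1(U),\ f=0\text{ on }K\Big\}.
\end{equation}

\subsection{Structure of the paper}

Section \ref{SecEx} derives (\ref{planes}) and (\ref{table}) from the main theorems and tests the remainder in (\ref{net1}). It is not used later. Theorem \ref{green} is proved in Section \ref{SecGreen}, and Theorems \ref{volume} and \ref{network} in Section \ref{SecPI}. The appendix supplies the Poincar\'e inequality on the sets $\Omega_i(r)$.

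\section{Model manifolds and examples}\label{SecEx}

\subsection{Model ends}

Let $M_i$ be $\R^N$, $N\ge2$, with the metric $ds^2+\psi_i(s)^2d\theta^2$, where $\psi_i(s)=s$ for small $s$. Assume that the area $S_i=|\mathbb S^{N-1}|\psi_i^{N-1}$ satisfies (\ref{S}) with
\[
(N,0)\succeq(\alpha_1,\beta_1)\succeq\cdots\succeq(\alpha_k,\beta_k).
\]
These manifolds are nice by \cite[Proposition 4.10]{GS} and \cite[Lemma 3.1]{GIS}. The end $M_i$ is parabolic if and only if $(\alpha_i,\beta_i)\preceq(2,1)$. When $(\alpha_2,\beta_2)\succ(2,1)$, let $I$ consist of $1$ and of all $i$ with $(\alpha_i,\beta_i)=(\alpha_2,\beta_2)$. For $i\in I$ put $\kappa_i=\lim V_2/V_i$, and define
\begin{equation}\label{A}
A=\max\Big\{Q_\infty(a):\ a\in H,\ a_i=0\text{ for }i\notin I,\ \sum_{i\in I}\kappa_ia_i^2=1\Big\}.
\end{equation}
Only $\kappa_1$ can vanish, so the maximum is over a compact set, and $0<A<\infty$ by (\ref{star}). If $I=\{1,2\}$ and $\kappa_1=0$, then $A$ is the effective resistance between the two largest ends.

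\begin{theorem}\label{model}
Formula {\rm(\ref{table})} holds unless $\alpha_2<2$ and $(\alpha_1,\beta_1)=(N,0)$. In that case
\begin{equation}\label{conical}
\Lambda(B_r)\sim\max\big\{r^2/\jj^2_{-\alpha_2/2},\ \Lambda(\Omega_1(r))\big\}.
\end{equation}
\end{theorem}

\begin{proof}
Let $A_i(r)$ be the ball of radius $r$ about the origin of $M_i$. Enlarging $K$, we may assume that $K_i=\overline{A_i(s_0)}$. We have
\begin{equation}\label{sandwich}
A_i(r-C)\subset\Omega_i(r)\subset A_i(r+C).
\end{equation}
Hence $V_i\sim rS_i/\alpha_i$. For a parabolic end also $R_i\sim\int_{s_0}^rds/S_i$, so that
\begin{equation}\label{VR}
V_iR_i\sim\begin{cases}
\frac12r^2\log r\log\log r&\text{if }(\alpha_i,\beta_i)=(2,1),\\[2pt]
\frac1{2(1-\beta_i)}r^2\log r&\text{if }\alpha_i=2,\ \beta_i<1,\\[2pt]
\frac1{\alpha_i(2-\alpha_i)}r^2&\text{if }\alpha_i<2 .
\end{cases}
\end{equation}

\emph{Case 1: $(\alpha_2,\beta_2)\succ(2,1)$.} For $i\notin I$ we have $V_iR_i=o(V_2)$. The number $\nu_1/V_2$ is the maximum of $Q_r(a)$ subject to $V_2\|a\|_r^2=1$. Such vectors $a$ are bounded and satisfy $R_ia_i^2=o(1)$ for $i\notin I$. By (\ref{star}), moving these coordinates into $a_1$ changes $Q_r(a)^{1/2}$ by $o(1)$. Therefore $\nu_1/V_2\to A$, and (\ref{net1}) gives the claim.

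\emph{Case 2: $\alpha_2=2$ and $\beta_2\le1$.} Now $R_i\to\infty$ for $i\ge2$. Since $a_1=-\sum_{i\ge2}a_i$, (\ref{star}) gives $Q_r(a)\sim\sum_iR_ia_i^2$ uniformly on $H\setminus\{0\}$. If $(\alpha_1,\beta_1)\succ(\alpha_2,\beta_2)$, then $R_1=o(R_i)$ and $V_i=o(V_1)$ for $i\ge2$. The index $1$ can then be dropped from both $Q_r$ and $\|\cdot\|_r$, whence
\[
\nu_1\sim\max_{i\ge2}V_iR_i\sim V_2R_2 .
\]
If the two pairs coincide, the two largest of the numbers $V_iR_i$ are both $\sim V_2R_2$, and interlacing gives $\nu_1\sim V_2R_2$ again. Apply (\ref{VR}) and (\ref{net1}).

\emph{Case 3: $\alpha_2<2$.} For $K_i\subset\Omega\subset M_i$, let $T(\Omega)$ be the supremum of $\int_\Omega f^2d\mu/\E_\Omega(f)$ over $f\in W^1(\Omega)$ vanishing on $K_i$. We claim that
\begin{align}
T(\Omega_i(r))&\sim r^2/\jj_{-\alpha_i/2}^2\quad\text{if }\alpha_i<2,\label{T}\\
\Lambda(\Omega_i(r))&\sim r^2/\jj_{\alpha_i/2}^2\quad\ \ \text{if }(\alpha_i,\beta_i)\ne(N,0).\label{N}
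\end{align}
We first prove this with $A_i(r)$ in place of $\Omega_i(r)$, and omit the index $i$. Expand in spherical harmonics. For $T$, the radial functions give the largest quotient. For $\Lambda$, the non-radial components give a quotient at most $\max_{[0,r]}\psi^2=o(r^2)$. Put $W(s)=\int_0^sS$. The two radial suprema are the norms of the integral operators with kernels
\[
\sqrt{S(x)S(y)}\int_{s_0}^{x\wedge y}\frac{dt}{S(t)}\ \text{ on }(s_0,r),\qquad
\frac{W(x\wedge y)}{\sqrt{S(x)S(y)}}\Big(1-\frac{W(x\vee y)}{W(r)}\Big)\ \text{ on }(0,r).
\]
The first is the symmetrized Green function. The second expresses the variance of a radial function $F$ as a quadratic form in $F'\sqrt S$. Both kernels are at most $C\sqrt{xy}$, because $\int_{s_0}^xdt/S\lesssim x/S(x)$ for $\alpha<2$, and $W(x)\lesssim xS(x)$. Replace $(x,y)$ by $(rx,ry)$ and divide the operators by $r^2$. By bounded convergence they tend, in the Hilbert--Schmidt norm on $(0,1)$, to the operators with kernels
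\[
(xy)^{\frac{\alpha-1}2}\frac{(x\wedge y)^{2-\alpha}}{2-\alpha},\qquad
(xy)^{\frac{1-\alpha}2}\frac{(x\wedge y)^\alpha(1-(x\vee y)^\alpha)}\alpha .
\]
These are the symmetrized Green functions of the problems
\begin{align*}
-(x^{\alpha-1}u')'&=\lambda x^{\alpha-1}u,\qquad u(0)=u'(1)=0,\\
-(x^{1-\alpha}u')'&=\lambda x^{1-\alpha}u,\qquad u(0)=u(1)=0 .
\end{align*}
The solutions vanishing at $0$ are $x^pJ_p(\sqrt\lambda x)$, with $p=1-\alpha/2$ and $p=\alpha/2$ respectively. Since $(x^pJ_p)'=x^pJ_{p-1}$, the first eigenvalues are $\jj^2_{-\alpha/2}$ and $\jj^2_{\alpha/2}$.

Now let $\Omega'\subset\Omega$ be either of the inclusions (\ref{sandwich}). As $\mu(\Omega\setminus\Omega')=o(\mu(\Omega))$, H\"older's inequality and (\ref{SP}) give
\[
\int_{\Omega\setminus\Omega'}f^2d\mu\le o(1)\Big(r^2\E_\Omega(f)+\int_\Omega f^2d\mu\Big)
\]
uniformly in $f$. Hence $T(\Omega)\le(1+o(1))T(\Omega')+o(r^2)$. Using $f-f_{\Omega'}$, we get the same for $\Lambda$. This proves (\ref{T}) and (\ref{N}).

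At most one end is non-parabolic, so $\Lambda(B_r)\sim\tau_1$ with $\tau_1=\tau_1(B_r)$ given by (\ref{tau}). Write $T_i=T(\Omega_i(r))$, and recall that $\jj_p$ is strictly increasing for $p>-1$ \cite[\S15.6]{Watson}. If $\alpha_1=\alpha_2$, then
\[
\min\{T_1,T_2\}\le\tau_1\le\max_iT_i,
\]
where the lower bound comes from a combination of two extremal functions that has mean zero. Both sides are $\sim r^2/\jj_{-\alpha_2/2}^2$, as required.

Let $\alpha_1>\alpha_2$. Then $V_2=o(V_1)$ and $V_2h_1=o(r^2)$. The extremal function for $T_2$ gives $\tau_1\ge(1-o(1))T_2$. Apply Theorem \ref{green} to $M_1$, with $k=1$. It shows that $\Lambda(\Omega_1(r))$ is asymptotically attained by functions vanishing on $K_1$. Extending such a function by zero to $B_r$ does not decrease its variance, because $\mu(B_r)\ge\mu(\Omega_1(r))$. Thus $\tau_1\ge(1-o(1))\Lambda(\Omega_1(r))$.

Conversely, let $f=0$ on $K$, $\E_{B_r}(f)=1$ and $\xi=f_{E_1(r)}$. By Lemma \ref{means}, $\xi^2\mu(B_r\setminus E_1)\lesssim h_1V_2=o(r^2)$. Therefore
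\[
\int_{B_r}|f-\xi|^2d\mu\le\Lambda(\Omega_1(r))\,\E_{E_1(r)}(f)+\max_{i\ge2}T_i\ \E_{B_r\setminus E_1}(f)+o(r^2).
\]
This proves (\ref{conical}) whenever $\alpha_1>\alpha_2$. If $(\alpha_1,\beta_1)\ne(N,0)$, the first entry of the maximum is the larger one by (\ref{N}).
\end{proof}

\subsection{The remainder term}

\begin{example}
If all $M_i=\R^2$, then $V_i=\pi r^2+O(r)$ and $R_i=\frac1{2\pi}\log r+O(1)$. By (\ref{star}), $\nu_j=\frac12r^2\log r+O(r^2)$, and (\ref{net2}) yields (\ref{planes}).
\end{example}

\begin{example}\label{cylinder}
Take two model ends with $S_1=S_2=1$ for large $r$. Then $V_i\sim r$ and $R_i\sim r$, so $\nu_1\sim r^2$. On the other hand, $\Lambda(B_r)\sim4r^2/\pi^2$ by (\ref{table}). So the remainder in (\ref{two}) can be of exact order $r^2$.
\end{example}

\begin{example}\label{dipole}
For each $\delta\in(0,1)$ we construct a surface with three nice ends on which
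\begin{equation}\label{slow}
\nu_1(r)\simeq r^6,\qquad\Lambda(B_r)-\nu_1(r)\gtrsim r^{-2\delta}\nu_1(r).
\end{equation}
Let $M_1=M_2$ be the Euclidean plane with the weight $(1+s^2)^2$, where $s$ is the polar radius. It is nice by \cite[Theorem 5.7]{GS}. Let $M_3$ be a plane with the metric $ds^2+\delta^{-2}s^2d\theta^2$ on $E_3=\{s>1\}$. It is bi-Lipschitz to $\R^2$, and hence nice. Join the ends by a pair of pants so that $M$ has a reflection symmetry which fixes $o$, exchanges $E_1$ and $E_2$, and acts on $E_3$ by $\theta\mapsto-\theta$. The fixed line cuts $M$ in two. Let $M^+$ be the half containing $E_1$ and $E_3\cap\{0<\theta<\pi\}$.

Let $u\in\D_r$ be harmonic in $B_r$ with $(u^{(1)},u^{(2)},u^{(3)})=(1,-1,0)$. It is odd and non-negative on $M^+$. By symmetry, the eigenvectors of $Q_r$ are $(1,-1,0)$ and $(1,1,-2)$, and $Q_r(1,-1,0)=4/\E(u)$. By (\ref{star}), $\E(u)\simeq1$, and the second vector has eigenvalue $O(r^2\log r)$. Hence $\nu_1=2V_1/\E(u)\simeq r^6$.

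On $E_1$, the function $1-u$ is at most the equilibrium potential of $K_1$ in $\Omega_1(r)$. By (\ref{v}) below, this gives $\int_{E_1(r)}u^2d\mu\ge V_1-Cr^2$. Since $M_1$ is non-parabolic, it also shows that $u\ge c$ at a fixed point of $E_1$. The local Harnack inequality in $M^+$ then yields $\int_{-\pi}^\pi u(1,\theta)\sin\theta\,d\theta\ge c$ on $\partial E_3$.

The function $g=(s^\delta-s^{-\delta})\sin\theta$ is harmonic on $E_3$. Extend it by zero. Then $\E_{B_r}(g)\lesssim r^{2\delta}$ and, by Green's formula,
\[
\E_{B_r}(u,g)=-2\int_{-\pi}^\pi u(1,\theta)\sin\theta\,d\theta\le-c .
\]
So for a suitable $t$, the odd function $u+tg$ has energy at most $\E(u)-cr^{-2\delta}$ on $B_r$. Its variance is at least $2V_1-Cr^2$, and (\ref{slow}) follows.
\end{example}

\section{Green operator estimates}\label{SecGreen}

We shall often use the following consequence of the local Poincar\'e inequality. If $U\supset B_{3r_0}$, then
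\begin{equation}\label{local}
\int_{B_{2r_0}}|f-f_K|^2d\mu+\E_U\big(\chi_i(f-f_K)\big)\le C\,\E_U(f),
\end{equation}
with $C$ independent of $U$ and $f$. Put $\chi=\sum_i\chi_i$.

\subsection{Functions of finite energy}

Let $\D$ be the space of all $f\in W^1_{loc}(M)$ with $\E(f)<\infty$. Modulo constants, it is a Hilbert space with inner product $\E$. Let $\D_K$ be the closed subspace of functions vanishing on $K$, let $\Hh$ be its orthogonal complement, and let $\D_\infty=\bigcup_r\D_r$.

\begin{lemma}\label{density}
The space $\D_\infty$ is dense in $\D$ if and only if every end satisfies {\rm(L)}. In this case each $f\in\D$ is a limit of elements of $\D_\infty$ that coincide with $f$ on $K$.
\end{lemma}

\begin{proof}
Assume (L), let $f\in\D$, and regard $\chi_if$ as a function on $M_i$. Its component orthogonal to $C_c^\infty(M_i)$ is harmonic and has finite energy, so it is constant. Hence there are $g_{i,l}\in C_c^\infty(M_i)+\R$ such that the functions $d_{i,l}=\chi_if-g_{i,l}$ have mean zero on $K_i$ and energy tending to $0$ as $l\to\infty$. By the local Poincar\'e inequality on $M_i$, also $\E(\chi_id_{i,l})\to0$. The functions $f-\sum_i\chi_id_{i,l}$ form the required approximation.

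Conversely, assume density, and let $w$ be a harmonic function of finite energy on $M_i$. Choose $f_l\in\D_\infty$ such that $d_l=\chi_iw-f_l$ has mean zero on $K$ and $\E(d_l)\to0$. The function $w-\chi_id_l$ is constant outside a compact subset of $M_i$, so it is orthogonal to $w$. By (\ref{local}), $\E_{M_i}(w)=\E_{M_i}(w,\chi_id_l)\to0$, and $w$ is constant.
\end{proof}

Assume (L). If $M_i$ is non-parabolic, the definition of $R_i$, applied to $\chi_i(f-f_K)$, gives $|f^{(i)}-f_K|^2\le CR_i(\infty)\E(f)$ for $f\in\D_\infty$. So for $a\in H_0$ the functional
\[
L_a(f)=\sum_ia_if^{(i)}
\]
extends continuously to $\D$. Its squared norm is $Q_\infty(a)$. By the last assertion of Lemma \ref{density}, its squared norm on $\D_K$ is the sum in (\ref{q}). Therefore
\begin{equation}\label{qH}
q(a)=\sup_{f\in\Hh}\frac{L_a(f)^2}{\E(f)},\qquad a\in H_0 .
\end{equation}
In particular, (\ref{q}) defines a finite non-negative form.

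We also need a compactness remark. Suppose that $U_l\supset B_l$, and that the functions $g_l\in W^1(U_l)$ have mean zero on $K$ and bounded energies $\E_{U_l}(g_l)$. By Rellich's theorem there is $g\in\D$ such that, along a subsequence,
\begin{equation}\label{weak}
g_l\to g\ \text{ in }L^2_{loc}(M),\qquad 1_{U_l}\nabla g_l\to\nabla g\ \text{ weakly in }L^2(M).
\end{equation}
If all $g_l$ vanish on $K$, then $g\in\D_K$.

\subsection{Proof of Theorem \ref{green}: (i) implies (ii)}

Let $q$ be a non-negative extension of (\ref{q}). For admissible $U$, let $W_K(U)$ be the space of $f\in W^1(U)$ vanishing on $K$, and let $\Hh(U)$ be its orthogonal complement with respect to $\E_U$. The space $W_K(U)$ is the orthogonal sum of its parts on the individual ends. Hence
\begin{equation}\label{split}
\G_U(\varphi)=\sum_i\G_{U,i}(\varphi)+\mathcal S_U(\varphi),\qquad
\mathcal S_U(\varphi)=\sup_{f\in\Hh(U)}\frac{(\int_U\varphi f\,d\mu)^2}{\E_U(f)} .
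\end{equation}
Suppose that the assertion fails for some $\varepsilon\in(0,1)$. Taking $C_\varepsilon=l$ and normalizing, we find admissible $U_l\supset B_l$ and $\varphi_l\in L_0^2(U_l)$ with
\begin{equation}\label{contra}
\sum_i\G_{U_l,i}(\varphi_l)+l\|\varphi_l\|^2=1,\qquad
|\mathcal S_{U_l}(\varphi_l)-q(a(\varphi_l))|>\varepsilon .
\end{equation}
Put $\Phi_l(f)=\int_{U_l}\varphi_lf\,d\mu$. Then
\begin{equation}\label{Phi}
\|\varphi_l\|\to0,\qquad \Phi_l(g)^2\le\E_{U_l}(g)\quad\text{for }g\in W_K(U_l).
\end{equation}
We pass to subsequences without changing notation.

\medskip\noindent\textbf{Step 1: The limit of $\Phi_l$.}
By (\ref{Phi}), the numbers $a_i(\varphi_l)=\Phi_l(\chi_i)+o(1)$ are bounded, so we may assume that $a(\varphi_l)\to a$. If $f\in\D_\infty$, then $f-\sum_if^{(i)}1_{E_i}\in L^2(M)$, and therefore
\[
\Phi_l(f)\to\sum_ia_if^{(i)} .
\]
The choice $f=1$ gives $a\in H$. Functions vanishing off $E_i$ give $a_i^2R_i(r)\le1$ for every $r$. Thus $a\in H_0$.

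For $f\in\D$, split $f-f_K$ into its products with $\chi$ and $1-\chi$. By (\ref{local}) and (\ref{Phi}), $\Phi_l(f)^2\le C\E(f)$ for all large $l$. Lemma \ref{density} now shows that
\begin{equation}\label{limit}
\Phi_l(f)\to L_a(f)\qquad\text{for all }f\in\D .
\end{equation}

\noindent\textbf{Step 2: Lower bound for $\mathcal S_{U_l}(\varphi_l)$.}
Let $f\in\Hh$ with $\E(f)=1$, and let $g_l$ be the orthogonal projection of $f|_{U_l}$ onto $W_K(U_l)$. Every limit point of $g_l$ in the sense of (\ref{weak}) lies in $\D_K$, and so is orthogonal to $f$. Hence $\E_{U_l}(g_l)=\E_{U_l}(f,g_l)\to0$. The function $f-g_l\in\Hh(U_l)$ has energy at most $1$, and $\Phi_l(f-g_l)\to L_a(f)$ by (\ref{Phi}) and (\ref{limit}). By (\ref{qH}),
\[
\liminf_l\mathcal S_{U_l}(\varphi_l)\ge q(a).
\]

\noindent\textbf{Step 3: Upper bound for $\mathcal S_{U_l}(\varphi_l)$.}
Choose $f_l\in\Hh(U_l)$ with mean zero on $K$, $\E_{U_l}(f_l)\le1$ and $\Phi_l(f_l)^2=\mathcal S_{U_l}(\varphi_l)$. We may assume that $f_l\to f$ as in (\ref{weak}). Then $\E(f)\le1$. Also $f\in\Hh$, since $\E_{U_l}(f_l,g)=0$ for all $g\in\D_K$.

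Put $d_l=f_l-f$. As $f_l$ is orthogonal to $\chi^2d_l$,
\begin{align*}
\E_{U_l}(\chi d_l)&=\E_{U_l}(d_l,\chi^2d_l)+\int d_l^2|\nabla\chi|^2d\mu\\
&=-\E_{U_l}(f,\chi^2d_l)+\int d_l^2|\nabla\chi|^2d\mu .
\end{align*}
Both terms tend to $0$ by (\ref{weak}), because $\nabla\chi$ has compact support. Hence, by (\ref{Phi}),
\[
\Phi_l(d_l)=\Phi_l(\chi d_l)+\Phi_l((1-\chi)d_l)\to0 .
\]
Together with (\ref{limit}), this gives $\mathcal S_{U_l}(\varphi_l)\to L_a(f)^2\le q(a)$.

\medskip
So $\mathcal S_{U_l}(\varphi_l)$ and $q(a(\varphi_l))$ both tend to $q(a)$, which contradicts (\ref{contra}). \qed

\subsection{Proof of Theorem \ref{green}: (ii) implies (i)}

Suppose that (i) fails. By Lemma \ref{density}, there is $w\in\D$ orthogonal to $\D_\infty$ with $\E(w)=1$. It is harmonic on $M$. By unique continuation it is not constant on $K$, so its projection onto $\D_K$ has energy $\vartheta<1$. Put
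\[
U_l=B_{3l},\qquad\eta_l=\min\{1,(2-|x|/l)_+\},\qquad\varphi_l=-\langle\nabla\eta_l,\nabla w\rangle .
\]
Then $\|\varphi_l\|\le1/l$. For $f\in W^1(U_l)$, the identity $\E(w,\eta_lf)=0$ reads
\[
\int\varphi_lf\,d\mu=\int\eta_l\langle\nabla w,\nabla f\rangle d\mu .
\]
Taking $f=1$ and $f=\chi_i$, we see that $\varphi_l\in L_0^2(U_l)$ and that $a(\varphi_l)=0$ for large $l$. Taking $f=w$ gives $\liminf\G_{U_l}(\varphi_l)\ge1$.

On the other hand, for any $q$ we have $\T_{U_l}(\varphi_l)=(\int\varphi_lg_l\,d\mu)^2$ for some $g_l\in W_K(U_l)$ of unit energy. Along a subsequence satisfying (\ref{weak}), this tends to $\E(w,g)^2\le\vartheta$. Hence $\limsup\T_{U_l}(\varphi_l)\le\vartheta$, and (\ref{forms}) fails as soon as $(1+\varepsilon)\vartheta<1$. \qed

\section{Estimate of the Poincar\'e constant}\label{SecPI}

In this section all ends satisfy (CPI) and $r\gg1$. We write $B=B_r$ and often omit the argument $r$. Apply (CPI) to $\chi_i(f-f_K)$ and use (\ref{local}). This gives
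\begin{equation}\label{endPI}
\Var_{E_i(s)}(f)\le Cs^2\E_B(f),\qquad r_0\le s\le r,\quad f\in W^1(B).
\end{equation}

\subsection{Reduction to finite dimension}

For $a\in H$ define
\[
\widehat L_a(f)=\sum_ia_if_{E_i(r)},\qquad \widehat Q_r(a)=\sup_{f\in W^1(B)}\frac{\widehat L_a(f)^2}{\E_B(f)} .
\]
Let $\widehat\nu_1\ge\cdots\ge\widehat\nu_{k-1}$ be the eigenvalues of $\widehat Q_r$ with respect to $\|\cdot\|_r$, and put $\widehat\nu_j=0$ for $j\ge k$.

\begin{lemma}\label{reduction}
For all $j\ge1$ we have $\widehat\nu_j\le\Lambda_j(B)\le\widehat\nu_j+Cr^2$.
\end{lemma}

\begin{proof}
Give $\R^k/\R(1,\dots,1)$ the squared norm $\min_\xi\sum_iV_i(x_i-\xi)^2$. The dual space is $(H,\|\cdot\|_r)$. Consider the map $Pf=(f_{E_i(r)})_i$ from $(W^1(B)/\R,\E_B)$ into this quotient. Then $\widehat Q_r(a)=\|P^*a\|^2$, so the $\widehat\nu_j$ are the eigenvalues of $P^*P$.

Let $\xi$ be the minimizer in the definition of $\|Pf\|$. Then
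\[
\|Pf\|^2\le\Var_B(f)\le\|Pf\|^2+\sum_i\Var_{E_i(r)}(f)+\int_K|f-\xi|^2d\mu .
\]
The number $\xi$ is a convex combination of the means $f_{E_i(r)}$. By (\ref{local}) and (\ref{endPI}),
\[
\int_K|f-f_{E_i(r)}|^2d\mu\lesssim\E_B(f)+\int_{E_i(r_0)}|f-f_{E_i(r)}|^2d\mu\lesssim r^2\E_B(f).
\]
Hence $0\le\Var_B(f)-\|Pf\|^2\le Cr^2\E_B(f)$. The $\Lambda_j(B)$ are the eigenvalues of $\Var_B$ with respect to $\E_B$, so the min-max principle completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{volume}}

In the next lemma the energy is divided according to the values of $f$ and not among annuli. This is why (RCA) is not needed.

\begin{lemma}\label{means}
For $f\in W^1(B)$ we have $|f_{E_i(r)}-f_K|^2\lesssim h_i(r)\E_B(f)$.
\end{lemma}

\begin{proof}
Let $s_l=2^{-l}r$ for $0\le l\le L$, where $r_0\le s_L<2r_0$. Let $t_l$ be a median of $f$ on $E_i(s_l)$. The intervals between consecutive medians cover the interval between $t_0$ and $t_L$. Assume, say, that $t_0\le t_L$, and let $I_l$ be the open interval from $\max_{p<l}t_p$ to $\max_{p\le l}t_p$, which may be empty. These intervals are disjoint, $I_l$ lies between $t_{l-1}$ and $t_l$, and $|t_0-t_L|\le\sum_l|I_l|$.

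Truncate $f$ at the two endpoints of $I_l$. The truncated function takes each of these two values on a subset of $E_i(s_{l-1})$ of measure at least $V_i(s_l)/2$. Applying (\ref{endPI}) to it, we get
\[
|I_l|^2\,V_i(s_l)\lesssim s_l^2\int_{B\cap\{f\in I_l\}}|\nabla f|^2d\mu .
\]
By the Cauchy--Schwarz inequality and the monotonicity of $V_i$,
\[
|t_0-t_L|^2\lesssim\sum_{l=1}^L\frac{s_l^2}{V_i(s_l)}\,\E_B(f)\lesssim h_i(r)\E_B(f).
\]
Finally, $|t_L-f_K|^2\lesssim\E_B(f)$ by (\ref{local}), and $|t_0-f_{E_i(r)}|^2\lesssim r^2V_i^{-1}\E_B(f)$ by (\ref{endPI}). It remains to note that $r^2/V_i\lesssim h_i$, again by monotonicity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{volume}]
The bound $\Lambda_k(B)\lesssim r^2$ is contained in Lemma \ref{reduction}. We claim that
\begin{equation}\label{Qh}
\widehat Q_r(a)+r^2\|a\|_r^2\simeq\sum_ih_ia_i^2,\qquad a\in H .
\end{equation}
The upper bound follows from Lemma \ref{means}, since $\sum_ia_i=0$. For the lower bound put
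\[
F_i(s)=\int_{r_0}^s\frac{t-r_0}{V_i(t)}\,dt,
\]
so that $F_i(r)\simeq h_i(r)$. Let $f_i=F_i(|x|)$ on $E_i\setminus B_{r_0}$ and $f_i=0$ elsewhere. Integration by parts gives
\[
\E_B(f_i)\le\int_{r_0}^r\frac{(s-r_0)^2}{V_i(s)^2}\,dV_i(s)\le2F_i(r),\qquad
(f_i)_{E_i(r)}=F_i(r)-\frac{(r-r_0)^2}{2V_i(r)} .
\]
With $f=\frac12\sum_ia_if_i$ we obtain
\[
\widehat Q_r(a)\ge2\widehat L_a(f)-\E_B(f)\ge\frac12\sum_iF_i(r)a_i^2-\frac12r^2\|a\|_r^2,
\]
which proves (\ref{Qh}).

Let $\sigma_1\ge\cdots\ge\sigma_{k-1}$ be the eigenvalues of $\sum_ih_ia_i^2$ on $(H,\|\cdot\|_r)$. By Lemma \ref{reduction} and (\ref{Qh}), $\Lambda_j(B)+r^2\simeq\sigma_j$. In the coordinates $a_i/\sqrt{V_i}$, this form is the compression of the matrix $\operatorname{diag}(V_ih_i)$ to the hyperplane orthogonal to $(\sqrt{V_i})_i$. By Cramer's rule its characteristic polynomial is
\[
\prod_{l=1}^{k-1}(x-\sigma_l)=\frac1{\sum_iV_i}\sum_iV_i\prod_{l\ne i}(x-V_lh_l).
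\]
So the $j$-th elementary symmetric function of the $\sigma_l$, which is comparable to $\sigma_1\cdots\sigma_j$, equals
\[
\sum_{|J|=j}\frac{\sum_{i\notin J}V_i}{\sum_iV_i}\prod_{i\in J}V_ih_i .
\]
This gives (\ref{product}). If $h_m\lesssim\min_ih_i$, use $(a_i)_{i\ne m}$ as coordinates on $H$. The two forms are then comparable to $\sum_{i\ne m}h_ia_i^2$ and $\sum_{i\ne m}a_i^2/V_i$, which proves the next assertion.

Finally, let the ends be nice and fix $j$. The set $E_1(r)$ contains $j+1$ disjoint balls of radius $c_jr$, centered on a minimizing geodesic from $o$. By (VD), the tent function $f$ of each ball satisfies $\E(f)\le C_jr^{-2}\|f\|^2$. Hence $\Lambda_j(B)\gtrsim r^2$.
\end{proof}

\subsection{Potentials on an end}

From now on the ends are nice. Fix $i$, put $\Omega=\Omega_i(r)$, and let $G$ be the Dirichlet Green operator of $\Omega\subset M_i$, with kernel $g$. Let $v_i\in W_0^1(\Omega)$ be $R_i(r)$ times the equilibrium potential of $K_i$ in $\Omega$. Then $v_i=\int g(\cdot,y)\,d\omega(y)$ for a probability measure $\omega$ on $K_i$.

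\begin{lemma}\label{potential}
We have $G1\le Cr^2$ on $\Omega$, and
\begin{equation}\label{v}
\int_\Omega v_i\,d\mu\lesssim r^2,\qquad v_i\lesssim\frac{r^2}{V_i(r)}\quad\text{on }E_i(r)\setminus B_{r/4}.
\end{equation}
\end{lemma}

\begin{proof}
Let $p_\Omega$ be the Dirichlet heat kernel of $\Omega$. By (\ref{LY}) and reverse doubling, $\int_\Omega p_\Omega(Cr^2,x,y)\,d\mu(y)\le\frac12$ for all $x\in\Omega$ if $C$ is large. Iterating and integrating in time, we get $G1\le2Cr^2$. This also gives the first bound in (\ref{v}).

Let $y\in K_i$ and $x\in E_i(r)\setminus B_{r/4}$. By (\ref{LY}) and (VD), $p_\Omega(t,x,y)\lesssim1/V_i$ for $t\le r^2$, and $p_\Omega(r^2,\cdot,y)\lesssim1/V_i$ everywhere. By the semigroup property,
\[
g(x,y)=\int_0^{r^2}p_\Omega(t,x,y)\,dt+G\big[p_\Omega(r^2,\cdot,y)\big](x)\lesssim\frac{r^2}{V_i}.
\]
Integrating against $\omega$ gives the second bound.
\end{proof}

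\begin{lemma}\label{decay}
There is $\gamma\in(0,1]$ such that $\E_{\Omega_i(r_0)}(G\varphi)\lesssim r^{2-\gamma}\|\varphi\|^2$ for all $\varphi\in L^2(\Omega)$.
\end{lemma}

\begin{proof}
Put $w=G\varphi$ and $e(s)=\E_{\Omega_i(s)}(w)$. For $r_0\le s<r/2$, choose $0\le\eta\le1$ equal to $1$ on $\Omega_i(s)$ and to $0$ off $\Omega_i(2s)$, with $|\nabla\eta|\le1/s$. Test the equation $-\Delta w=\varphi$ with $\eta(w-w_{\Omega_i(2s)})$. By the Cauchy--Schwarz inequality and (CPI),
\begin{equation}\label{hole}
e(s)\le C\Big(\big(e(2s)-e(s)\big)^{1/2}+s\|\varphi\|\Big)e(2s)^{1/2}.
\end{equation}
Let $\|\varphi\|=1$. Then $e(s)\le\frac12e(2s)+C'(e(2s)-e(s))+C's^2$, and so
\[
e(s)\le\vartheta e(2s)+s^2,\qquad\vartheta=\frac{C'+1/2}{C'+1}<1 .
\]
Iterating from $s=r_0$ up to $s\simeq\sqrt r$, we obtain $e(r_0)\lesssim r^{-\gamma}e(r)+r$ for some $\gamma\in(0,1]$. By Schur's test, $e(r)=\int\varphi\,G\varphi\,d\mu\le\sup G1\lesssim r^2$.
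\end{proof}

\subsection{Proof of Theorem \ref{network}}

In view of Lemma \ref{reduction}, we have to compare $\widehat Q_r$ with $Q_r$. Fix $a\in H$. Let $u\in\D_r$ be the function with $u_K=0$ and
\begin{equation}\label{u}
\E(u,f)=\sum_ia_if^{(i)}\qquad\text{for all }f\in\D_r .
\end{equation}
Then $\E(u)=Q_r(a)$, and $u$ is harmonic in $B$. Put $\phi_i=(R_i-v_i)1_{E_i}$. This is the extremal function for $R_i$ in (\ref{Q}), so $\E(\phi_i)=R_i$ and $\E(\phi_i,f)=f^{(i)}$ for $f\in\D_r\cap\D_K$. Consequently, $z=u-\sum_ia_i\phi_i$ satisfies $z_K=0$ and
\begin{equation}\label{z}
\E(z,f)=0\qquad\text{for all }f\in\D_r\cap\D_K .
\end{equation}
In particular,
\begin{equation}\label{Pyth}
Q_r(a)=\sum_iR_ia_i^2+\E(z),\qquad\E(z)=\E(u,z)=\sum_ia_iz^{(i)} .
\end{equation}

\noindent\textbf{Step 1: Pointwise estimates of $z$.}
The function $z$ is harmonic in $B\setminus K$. By (\ref{local}) and the local mean value inequality,
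\[
|z|\le b:=C\E(z)^{1/2}\quad\text{on }\Sigma=\{r_0\le|x|\le3r_0/2\}.
\]
The functions $(\pm z-b)_+1_{\{|x|>r_0\}}$ belong to $\D_r\cap\D_K$. By (\ref{z}) they have zero energy, so they vanish. Thus $|z^{(i)}|\le b$, and (\ref{Pyth}) gives
\begin{equation}\label{zbound}
\E(z)\lesssim|a|^2,\qquad b\lesssim|a| .
\end{equation}
This proves (\ref{star}).

Both $R_i$ and the equilibrium potential increase with $r$. Hence $v_i\ge c$ on $\Sigma\cap E_i$, with $c$ independent of $r$. The functions $z-z^{(i)}$ and $v_i$ are harmonic in $E_i(r)$ and vanish on $\partial B\cap E_i$ in the $W_0^1$ sense. By the weak maximum principle,
\begin{equation}\label{zv}
|z-z^{(i)}|\lesssim|a|\,v_i\quad\text{on }E_i(r)\setminus B_{r_0}.
\end{equation}

\noindent\textbf{Step 2: Estimate of $z$ in $L^2$.}
We show that
\begin{equation}\label{zL2}
\int_{E_i(r)}|z-z^{(i)}|^2d\mu\lesssim r^{2-\gamma}|a|^2 .
\end{equation}
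Let $\varphi\in L^2(\Omega_i(r))$ with $\|\varphi\|=1$, let $w=G\varphi$, and let $\xi$ be the mean of $w$ on $\Omega_i(r_0)$. We have $\chi_iz-z^{(i)}\in W_0^1(\Omega_i(r))$ and $\chi_i(w-\xi)\in\D_r\cap\D_K$. Using (\ref{z}), we find
\begin{align*}
\int\varphi\,(\chi_iz-z^{(i)})\,d\mu&=\E(w,\chi_iz)-\E(z,\chi_i(w-\xi))\\
&=\int\big\langle z\nabla w-(w-\xi)\nabla z,\nabla\chi_i\big\rangle d\mu .
\end{align*}
The last integrand is supported in $E_i(r_0)$. By (\ref{local}) and the Poincar\'e inequality on $\Omega_i(r_0)$, the integral is at most $C\E(z)^{1/2}\E_{\Omega_i(r_0)}(w)^{1/2}$. By (\ref{zbound}) and Lemma \ref{decay}, this is $O(r^{1-\gamma/2}|a|)$. Take the supremum over $\varphi$. Since $\|(1-\chi_i)z\|_{L^2(E_i)}\lesssim|a|$, we obtain (\ref{zL2}).

\medskip\noindent\textbf{Step 3: Comparison of $\widehat Q_r$ and $Q_r$.}
On $E_i(r)$ put
\[
y_i=u-u^{(i)}=-a_iv_i+(z-z^{(i)}).
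\]
We claim that
\begin{equation}\label{compare}
|\widehat Q_r(a)-Q_r(a)|\lesssim\sum_i\frac{|a_i|}{V_i}\int_{E_i(r)}|y_i|\,d\mu+\frac1{r^2}\sum_i\int_{E_i(r)\setminus B_{r/4}}y_i^2\,d\mu .
\end{equation}
Consider the functional $X(f)=\widehat L_a(f)-\E_B(u,f)$ on the Hilbert space $(W^1(B)/\R,\E_B)$, and denote its norm by $\|X\|_*$. Expanding the squared norm of $\widehat L_a=\E_B(u,\cdot)+X$, we get
\[
\widehat Q_r(a)=Q_r(a)+2X(u)+\|X\|_*^2 .
\]
By (\ref{u}), $X(u)=\sum_ia_i(y_i)_{E_i(r)}$. This accounts for the first sum in (\ref{compare}).

To estimate $\|X\|_*$, choose $0\le\zeta_i\le1$ equal to $1$ on $E_i\setminus B_{3r/4}$ and to $0$ off $E_i\setminus B_{r/2}$, with $|\nabla\zeta_i|\le4/r$. For $f\in W^1(B)$, the function $f-\sum_i\zeta_i(f-f_{E_i(r)})$ extends to an element of $\D_r$ with the values $f_{E_i(r)}$ at the ends. Inserting it into (\ref{u}) gives
\[
X(f)=-\sum_i\E_B\big(u,\zeta_i(f-f_{E_i(r)})\big).
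\]
By (\ref{endPI}), $\E_B(\zeta_i(f-f_{E_i(r)}))\lesssim\E_B(f)$. Hence
\[
\|X\|_*^2\lesssim\sum_i\int_{E_i(r)\setminus B_{r/2}}|\nabla y_i|^2d\mu\lesssim\frac1{r^2}\sum_i\int_{E_i(r)\setminus B_{r/4}}y_i^2\,d\mu .
\]
The last step is Caccioppoli's inequality. It holds up to $\partial B$, because $y_i$ is harmonic and vanishes there in the $W^1_0$ sense. This proves (\ref{compare}).

\medskip\noindent\textbf{Step 4: Proof of (\ref{net1}) and (\ref{net2}).}
Put $\rho_i=r^2/V_i$. By (\ref{v}) and (\ref{zL2}), the right-hand side of (\ref{compare}) is at most a constant times
\[
\sum_i\Big(\rho_ia_i^2+\sqrt{\rho_i}\,|a_i|\,r^{-\gamma/2}|a|+r^{-\gamma}|a|^2\Big)\lesssim r^2\|a\|_r^2+r^{-\gamma}|a|^2 .
\]
Since $R_i(r)\ge R_i(r_0)>0$, (\ref{Pyth}) gives $|a|^2\lesssim Q_r(a)$. Therefore
\[
|\widehat Q_r(a)-Q_r(a)|\lesssim r^2\|a\|_r^2+r^{-\gamma}Q_r(a).
\]
The min-max principle and Lemma \ref{reduction} yield (\ref{net1}).

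For (\ref{net2}), use (\ref{zv}) in place of (\ref{zL2}). On $E_i(r_0)$, use $\|z-z^{(i)}\|_{L^2(E_i(r_0))}\lesssim|a|$, which follows from (\ref{local}) and (\ref{zbound}). Together with (\ref{v}) and (\ref{compare}), this gives
\[
|\widehat Q_r(a)-Q_r(a)|\lesssim|a|^2\max_i\rho_i .
\]
Finally, $|a|^2\lesssim\sum_{i\ne m}a_i^2\le V_n\|a\|_r^2$ on $H$. So (\ref{net2}) follows in the same way. \qed

\section{Appendix: Poincar\'e inequality on central domains}

A precompact domain $\Omega$ is a \emph{John domain} with constant $c$ if it has a point $x_0$ to which every $x\in\Omega$ is joined by a unit speed path $\sigma$, with $\sigma(0)=x$ and $d(\sigma(t),\Omega^c)\ge ct$. We use the following case of a theorem of Haj\l asz and Koskela.

\begin{theorem}[{\cite[Theorem 9.7]{HK}}]\label{john}
Let $\Omega$ be a John domain. Assume {\rm(VD)} and {\rm(PI)} for the balls centered in $\Omega$ of radius at most $\operatorname{diam}\Omega$. Then there are $p>2$ and $C$, depending only on the constants in these hypotheses, such that for all $f\in W^1(\Omega)$,
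\begin{equation}\label{SP}
\Big(\frac1{\mu(\Omega)}\int_\Omega|f-f_\Omega|^pd\mu\Big)^{2/p}\le C\,\frac{(\operatorname{diam}\Omega)^2}{\mu(\Omega)}\,\E_\Omega(f).
\end{equation}
\end{theorem}

\begin{lemma}\label{implications}
\begin{enumerate}
\item[(a)] Geodesic balls, and the sets $\Omega_i(r)$ for $r\gg1$, are John domains with constant $1/2$. Their Neumann spectrum is discrete.
\item[(b)] A nice end satisfies {\rm(CPI)}, and {\rm(CPI)} implies {\rm(L)}.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In a ball, use minimizing geodesics to the center. For $\Omega_i(r)$, fix $s_1$ with $K\subset B_{s_1}$. Define $\varrho=\max\{|x|,s_1\}$ on $E_i$ and $\varrho=s_1$ on $K_i$. This function is $1$-Lipschitz on $M_i$, and $\Omega_i(r)=\{\varrho<r\}$. From $x\in\Omega_i(r)$, follow a minimizing geodesic of $M$ towards $o$ until $\varrho=s_1$. After time $t$, the distance to the complement of $\Omega_i(r)$ is at least $t$. Then go to a fixed point of $K_i$ by a path in $M_i$ of bounded length. On this last part the distance to the complement is at least $r-C$, while the total length is at most $r+C$. This proves the John property.

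On any weighted manifold, (VD) and (PI) hold for the balls contained in a given compact set. So (\ref{SP}) embeds $W^1(\Omega)$ into $L^p(\Omega)$ for some $p>2$. Combined with Rellich's theorem on compact subsets of $\Omega$, this shows that the embedding into $L^2(\Omega)$ is compact.

(b) On a nice end, (\ref{SP}) holds for $\Omega_i(r)$ with constants independent of $r\gg1$, and this gives (CPI). Now assume (CPI), and let $w$ be a harmonic function of finite energy on $M_i$. The proof of (\ref{hole}) used only (CPI) and the equation, so (\ref{hole}) holds for $w$ with $\varphi=0$ and all $s\ge r_0$. Its right-hand side tends to $0$ as $s\to\infty$. Hence $w$ is constant.
\end{proof}

\end{document}
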